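\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Integers with very few large digits in multiple bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Croot conjectured a condition under which infinitely many integers $n$ have only small digits in each of $r$ multiplicatively independent bases. For very large bases they proved a version allowing $\epsilon\log n$ exceptional digits. We reduce the number of exceptional digits to $(\log n)^\epsilon$. Our hypothesis is the conjectured one, up to a factor of $2$ in the number of permitted digits. In particular, for any three primes of size at least $59$, the part of $\binom{2n}{n}$ composed of these primes is infinitely often at most $\exp((\log n)^\epsilon)$.
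\end{abstract}
\maketitle

By a theorem of Kummer, a prime $p$ fails to divide $\binom{2n}{n}$ exactly when doubling $n$ in base $p$ produces no carry, that is, when every digit of $n$ is below $p/2$. Graham asked whether this happens for $p=3,5,7$ at once for infinitely many $n$ (see \cite{EG}). Guided by a heuristic of Pomerance \cite{Po}, Bloom and Croot \cite{BC} placed this question in the following general setting. We call integers $g_1,\ldots,g_r\geq 2$ \emph{independent} if $\log g_i/\log g_j$ is irrational whenever $i\neq j$.

\begin{conjecture}[Bloom and Croot]\label{conj}
Suppose that $g_1,\ldots,g_r$ are independent and that $\kappa_1,\ldots,\kappa_r\in(0,1]$ satisfy
\begin{equation}\label{eq-conj}
\sum_{j=1}^r\log_{g_j}\Big(\frac{g_j}{\lceil\kappa_jg_j\rceil}\Big)<1.
\end{equation}
Then infinitely many integers have, for every $j$, all of their base $g_j$ digits below $\kappa_jg_j$.
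\end{conjecture}

Their main theorem reaches this conclusion with $\epsilon\log n$ exceptional digits, under the hypothesis
\begin{equation}\label{eq-BC}
\sum_{j=1}^r\log_{g_j}(320r^5/\kappa_j)<\frac1{2r}.
\end{equation}
They suggest that a more elaborate argument should give $(\log n)^{1-c}$ exceptions for some $c>0$, and that their method would stop at $(\log n)^{1/2+o(1)}$ even under a quantitative form of Schanuel's conjecture. We show unconditionally that the exponent can be taken arbitrarily small, under a hypothesis that differs from \eqref{eq-conj} only by a factor of $2$.

\begin{theorem}\label{th-main}
Suppose that $g_1,\ldots,g_r$ are independent and that $\kappa_1,\ldots,\kappa_r\in(0,1]$ satisfy
\begin{equation}\label{eq-main}
\gamma_0:=\sum_{j=1}^r\log_{g_j}\Big(\frac{2g_j}{\lceil\kappa_jg_j\rceil}\Big)<1.
\end{equation}
Let $\epsilon>0$. For every sufficiently large $N$ there are at least $N^{1-\gamma_0-\epsilon}$ integers $n\in[N,2N]$ such that, for each $j$, at most $(\log n)^\epsilon$ of the base $g_j$ digits of $n$ are $\geq\kappa_jg_j$.
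\end{theorem}

For central binomial coefficients we obtain the following. The corresponding bound in \cite{BC} is $n_2\leq n^\epsilon$.

\begin{corollary}\label{cor}
Let $r\geq2$ and let $p_1,\ldots,p_r$ be distinct primes with
\begin{equation}\label{eq-primes}
\sum_{j=1}^r\log_{p_j}\Big(\frac{4p_j}{p_j+1}\Big)<1.
\end{equation}
For every $\epsilon>0$ and every sufficiently large $N$ there is $n\in[N,2N]$ such that $\binom{2n}{n}=n_1n_2$ with $(n_1,p_1\cdots p_r)=1$ and $n_2\leq\exp((\log n)^\epsilon)$.
\end{corollary}

Both statements come from a result about general sets of digits. A \emph{digit weight} for the base $g$ is a probability vector $w$ on $\{0,\ldots,g-2\}$ which is positive at some two consecutive digits. Put
\[\widehat w(x)=\sum_c w(c)e(cx)\qquad\text{and}\qquad B(w)=\max_{x\in\bbr}\sum_{c=0}^{g-1}\abs{\widehat w(x+c/g)},\]
where $e(x)=e^{2\pi ix}$. The digit multiplying $g_j^k$ is said to have \emph{position} $(j,k)$.

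\begin{theorem}\label{th-weights}
Let $r\geq2$, let $g_1,\ldots,g_r$ be independent, and let $w_j$ be a digit weight for $g_j$. Suppose that
\[\gamma:=\sum_{j=1}^r\log_{g_j}B(w_j)<1.\]
Let $\epsilon>0$ and let $N$ be sufficiently large. There is a set $\mathcal E$ of at most $(\log N)^\epsilon$ positions such that at least $N^{1-\gamma-\epsilon}$ integers $n\in[N,2N]$ have the following properties for every $j$:
\begin{enumerate}
\item each base $g_j$ digit of $n$ with position outside $\mathcal E$ is in the support of $w_j$;
\item the base $g_j$ expansion of $n$ has no run of more than $(\log N)^\epsilon$ equal digits.
\end{enumerate}
\end{theorem}

\subsection*{On the hypotheses}
Since $2g_j/\lceil\kappa_jg_j\rceil\leq2/\kappa_j$, condition \eqref{eq-BC} implies \eqref{eq-main}. When every $\kappa_j=1/2$, the conjecture applies to all bases larger than $2^r$, and Theorem~\ref{th-main} to all bases larger than $4^r$. The summands in \eqref{eq-primes} decrease with $p_j$, and their sum for $59,61,67$ is $0.995\ldots$. Corollary~\ref{cor} therefore covers any three distinct primes $\geq59$, where \cite{BC} gives the threshold $10^{94}$.

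We do not prove Conjecture~\ref{conj}, and the primes $3,5,7$ do not satisfy \eqref{eq-primes}. Our proof also gives no effective bound for how large $N$ must be.

\subsection*{Previous work}
Erd\H{o}s, Graham, Ruzsa, and Straus \cite{EGRS} treated two bases with no exceptional digits, under a condition that requires roughly $\kappa_1+\kappa_2\geq1$. For any number of prime bases, Croot, Mousavi, and Schmidt \cite{CMS} obtained $\epsilon\log n$ exceptions when the primes are large in terms of $r$ and $\epsilon$. The dependence on $\epsilon$ was removed in \cite{BC}, which is the closest earlier work. All three papers choose digits from the most significant downwards, and so shall we. If only the digit $0$ is forbidden and the bases are large, then no exceptions are needed, by work of Yu \cite{Yu1} and of Yavicoli and Yu \cite{YY}.

The quantity $1-\log_gB(w)$ is the usual lower bound for the Fourier $\ell^1$ dimension of a missing digit measure (see \cite{CVY}). Yu \cite{Yu2} used this dimension to study the regularity of projections of such measures. We control $\ell^1$ norms along a hyperplane by a theorem of Shmerkin \cite{Sh}. Its use for several pairwise independent bases follows Corso and Shmerkin \cite{CS}.

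The exponent $\epsilon$ comes from Lemma~\ref{lem-count}, a point counting result of the kind introduced by Bombieri and Pila \cite{BP} and Pila and Wilkie \cite{PW}. It concerns points close to a transcendental set, as in work of Habegger \cite{Ha}. Our set is a union of lines and we need uniformity in a parameter, so we give a direct proof.

\section*{Structure of the paper}
Section~\ref{sec-sketch} outlines the argument. Section~\ref{sec-tech} states the main proposition and derives the results above from it. Section~\ref{sec-fourier} reduces that proposition to two estimates, which are proved in Sections~\ref{sec-sep} and~\ref{sec-mean}. Section~\ref{sec-further} describes what separates our result from the conjecture.

\section*{Notation and conventions}
The distance from $x\in\bbr$ to $\bbz$ is $\norm x$, and $\abs y$ is the maximum norm of a vector $y$. Implied constants may depend on the bases, the weights, and $\epsilon$. We put $G=\max_jg_j$ and $d=r-1$. For $a\geq0$ let
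\[k_j(a)=\lceil a/\log g_j\rceil,\qquad q_j(a)=g_j^{k_j(a)}\in[e^a,Ge^a).\]
The position $(j,k)$ \emph{lies in} $[a,b)$ if $k_j(a)\leq k<k_j(b)$. A vector $X\in\bbz^r$ is \emph{admissible for} $[a,b)$ if
\[X_j=\sum_{k_j(a)\leq k<k_j(b)}c_{j,k}g_j^k\qquad\text{with every }w_j(c_{j,k})>0.\]
The \emph{offset} of $x\in\bbr^r$ is $\overline x=(x_1-x_r,\ldots,x_d-x_r)\in\bbr^d$. For $\alpha\in\bbr^d$ we always set $\alpha_r=-(\alpha_1+\cdots+\alpha_d)$, so that $\alpha\cdot\overline x=\sum_{j=1}^r\alpha_jx_j$.

\section{Outline of the proof}\label{sec-sketch}

We build integers $x_1,\ldots,x_r$, where $x_j$ has permitted digits in base $g_j$, and try to make them equal. Let $T=\log N$. We cut the range $[0,T)$ of logarithmic scales into blocks of length $\ell\asymp\log T$ and fill in the blocks from the top. At each stage the offset $\overline x$ must stay within the reach of the digits still to be chosen.

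Call an offset good if a random choice of the next block has a reasonable chance of keeping it within reach. We want to pass from one good offset to another without spoiling any digit. To do so we compare the densities of the random offsets produced by one block and by two blocks. The Fourier transform of either is a product over digit positions, and its $\ell^1$ norm is only $e^{o(\ell)}$, with a little room to spare. The two densities are therefore uniformly close, unless there is a frequency $\alpha$ for which almost all the factors are near $1$.

Such a frequency gives a very accurate relation
\[u_1g_1^{-k_1}+\cdots+u_rg_r^{-k_r}\approx0\]
in which each $u_j$ has few non-zero signed digits in base $g_j$. There are only $T^\epsilon$ candidates for $u$. For fixed $u$, the integer point $k$ lies extremely close to a transcendental hypersurface, and we show that only $T^\epsilon$ points do so. Thus all but $T^{2\epsilon}$ blocks can be crossed at no cost. At each remaining block we give up $O(\ell)$ digits and restart from a good offset.

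\section{The main proposition}\label{sec-tech}

\begin{proposition}\label{prop-main}
Assume the hypotheses of Theorem~\ref{th-weights}. Let $0<\epsilon<1-\gamma$ and let $T$ be sufficiently large. There are an integer $\ell\asymp\log T$, a set $\mathcal B$ of $O(T^\epsilon)$ integers containing $0$, and sets $\mathcal G_i\subset\bbr^d$, such that the following hold for every integer $0\leq i\leq T/\ell-1$.
\begin{enumerate}
\item If $\abs y\leq3Ge^{(i+1)\ell}$, then $y+\overline Y\in\mathcal G_i$ for some $Y\in\bbz^r$ with $q_j(i\ell)\mid Y_j$ and $0\leq Y_j\leq10Ge^{(i+1)\ell}$ for all $j$.
\item If $y\in\mathcal G_i$, then there are at least $e^{(1-\gamma-\epsilon)\ell}$ vectors $X$, admissible for $[i\ell,(i+1)\ell)$, which satisfy $\abs{y+\overline X}\leq3Ge^{i\ell}$ and, if $i\notin\mathcal B$, also $y+\overline X\in\mathcal G_{i-1}$.
\end{enumerate}
\end{proposition}

The sets $\mathcal G_i$ consist of the good offsets. Part (2) is the ordinary step of the construction, and part (1) is the restart.

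\begin{proof}[Proof of Theorem~\ref{th-weights}]
We may assume that $\epsilon$ is small. Apply Proposition~\ref{prop-main} with $T=\log N$, and put $I=\lfloor T/\ell\rfloor-1$.

In part (2), any one coordinate of $X$ determines the others up to $O(1)$ choices, since $X_j$ is a multiple of $q_j(i\ell)\geq e^{i\ell}$. We discard the $O(1)$ vectors for which, in some base, all digits in the block are equal. At least half of the vectors remain.

Start with $x\in\bbz^r$, where $x_j$ is the least multiple of $q_j(I\ell)$ that is at least $N$. Then $\abs{\overline x}\leq Ge^{I\ell}$. For $i=I-1,\ldots,0$ in turn, do the following.
\begin{itemize}
\item If $i=I-1$ or $i+1\in\mathcal B$, add to $x$ a vector $Y^{(i)}$ given by (1). We call this a restart at $i$. Otherwise put $Y^{(i)}=0$. In both cases $\overline x$ now lies in $\mathcal G_i$.
\item Add to $x$ one of the remaining vectors $X^{(i)}$ given by (2).
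\end{itemize}
At the end $\abs{\overline x}\leq3G$. Let $n=\max_jx_j$, so that $0\leq n-x_j\leq6G$. We have $N\leq n\leq N+O(e^{I\ell})\leq2N$.

Call a block $0\leq i<I$ \emph{intact} if $i\geq1$ and there is no restart at $i$ or $i-1$. All but $O(T^\epsilon)$ blocks are intact, and which ones they are does not depend on our choices. If $i$ is intact, then
\[n\equiv X_j^{(i)}+R\pmod{q_j((i+1)\ell)},\qquad R=\sum_{i'<i}X_j^{(i')}+\sum_{i'\leq i-2}Y_j^{(i')}+(n-x_j).\]
Admissible digits are at most $g_j-2$, so
\[0\leq R\leq\frac{g_j-2}{g_j-1}\,q_j(i\ell)+O(e^{(i-1)\ell})<q_j(i\ell).\]
Hence the base $g_j$ digits of $n$ in an intact block are those of $X_j^{(i)}$.

Let $\mathcal E$ consist of the positions $(j,k)$ with $g_j^k\leq2N$ that lie in no intact block. Then $\abs{\mathcal E}\ll T^\epsilon\log T$. A run of equal digits cannot contain an intact block, so it also has length $O(T^\epsilon\log T)$.

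The construction can be carried out in at least $(\frac12e^{(1-\gamma-\epsilon)\ell})^I=N^{1-\gamma-\epsilon-o(1)}$ ways. Since $n$ determines $X^{(i)}$ for every intact $i$, each $n$ arises in $\exp(O(T^\epsilon\ell))=N^{o(1)}$ ways. Replacing $\epsilon$ by $\epsilon/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Put $t_j=\lceil\kappa_jg_j\rceil$, so that the permitted digits are $0,\ldots,t_j-1$. By \eqref{eq-main} we have $t_j\geq3$. A base with $t_j=g_j$ imposes no condition and can be discarded. If at most one base remains, it suffices to fix $O(1)$ leading digits and to choose the rest among the permitted ones. We may therefore assume that $r\geq2$ and $t_j<g_j$ for all $j$.

Write $t_j+1=a+b$ with $\abs{a-b}\leq1$. Let $w_j$ be the convolution of the uniform distributions on $\{0,\ldots,a-1\}$ and $\{0,\ldots,b-1\}$. This is a digit weight supported on the permitted digits. The Cauchy--Schwarz inequality and Parseval's identity modulo $g_j$ give
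\[B(w_j)\leq(g_j/a)^{1/2}(g_j/b)^{1/2}\leq2g_j/t_j.\]
Thus $\gamma\leq\gamma_0$, and Theorem~\ref{th-weights} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq-primes} the primes exceed $3$. Apply Theorem~\ref{th-weights} with the weights just constructed for $\kappa_j=1/2$, and with $\epsilon/3$ in place of $\epsilon$. The exponent of $p_j$ in $\binom{2n}{n}$ is the number of carries when $n$ is doubled in base $p_j$. A carry starts only at a digit exceeding $p_j/2$, and among the smaller digits it passes only through those equal to $(p_j-1)/2$. By the two conclusions of Theorem~\ref{th-weights}, there are $O((\log N)^{2\epsilon/3})$ carries.
\end{proof}

\section{Fourier analysis of the offsets}\label{sec-fourier}

From now on we assume the hypotheses of Theorem~\ref{th-weights}. For integers $0\leq a\leq b$, let $X^{a,b}$ be the random admissible vector for $[a,b)$ whose digits are independent, with law $w_j$ in base $g_j$. Its offset has characteristic function
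\[M_{a,b}(\alpha)=\bbe\,e(\alpha\cdot\overline{X^{a,b}})=\prod_{j=1}^r\ \prod_{k_j(a)\leq k<k_j(b)}\widehat{w_j}(g_j^k\alpha_j).\]

The position $(j,k)$ is \emph{active} for $\alpha$ if $\norm{g_j^k\alpha_j}\geq1/(2g_j)$. As $w_j$ is positive at two consecutive digits, there is a constant $\rho<1$ such that each active position contributes a factor of modulus at most $\rho$. An integer $t\geq0$ is \emph{$(L,\delta)$-singular} if some $\alpha\in\bbr^d$ with $e^{-t-1}<\abs\alpha\leq e^{-t}$ has at most $\delta L$ active positions in $[t,t+L)$.

The next two propositions are proved in Sections~\ref{sec-sep} and~\ref{sec-mean} respectively.

\begin{proposition}\label{prop-singular}
For every $\epsilon>0$ there are $K\geq1$ and $\delta\in(0,1)$ such that, if $T$ is sufficiently large and $L=\lceil K\log T\rceil$, then at most $T^\epsilon$ integers in $[0,T]$ are $(L,\delta)$-singular.
\end{proposition}

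\begin{proposition}\label{prop-mean}
There is $\sigma\in(0,1)$ such that, for every $\eta>0$,
\[e^{db}\int_{\abs{\alpha-\beta}\leq e^{-a}}\abs{M_{a,b}(\alpha)}^\sigma\td\alpha\ll_\eta e^{\eta(b-a)}\]
uniformly in integers $0\leq a\leq b$ and in $\beta\in\bbr^d$.
\end{proposition}

Fix a smooth probability density $\phi$ on $\bbr^d$ which is supported on $\abs y\leq3G$ and is at least some $c_0>0$ on $\abs y\leq2G$. Define
\[D_{a,b}(y)=e^{d(b-a)}\,\bbe\,\phi\big(e^{-a}(y+\overline{X^{a,b}})\big).\]
Since $\abs{\overline{X^{a,b}}}\leq Ge^b$, the function $D_{a,b}$ is supported on $\abs y\leq2Ge^b$ once $b-a\geq2$. By independence,
\begin{equation}\label{eq-recursion}
D_{a',b}(y)=e^{d(b-a)}\,\bbe\,D_{a',a}(y+\overline{X^{a,b}})\qquad(a'\leq a\leq b).
\end{equation}
With $\widehat\phi(\alpha)=\int\phi(y)e(-\alpha\cdot y)\td y$, Fourier inversion gives
\begin{equation}\label{eq-inversion}
D_{a,b}(y)=e^{db}\int_{\bbr^d}\widehat\phi(e^a\alpha)M_{a,b}(\alpha)e(\alpha\cdot y)\td\alpha.
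\end{equation}
Summing Proposition~\ref{prop-mean} over a tiling of $\bbr^d$ by cubes, we obtain
\begin{equation}\label{eq-mean}
e^{db}\int_{\bbr^d}(1+e^a\abs\alpha)^{-r}\abs{M_{a,b}(\alpha)}^\sigma\td\alpha\ll_\eta e^{\eta(b-a)}.
\end{equation}
As $\widehat\phi(\alpha)\ll(1+\abs\alpha)^{-r-1}$ and $\abs{M_{a,b}}\leq1$, it follows that
\begin{equation}\label{eq-sup}
D_{a,b}(y)\ll_\eta e^{\eta(b-a)}.
\end{equation}

\begin{lemma}\label{lem-compare}
Fix $\delta\in(0,1)$. Let $L$ and $a\geq4L$ be positive integers, and put $a'=a-2L$ and $b=a+2L$. If no integer in $[a-4L,b]$ is $(L,\delta)$-singular, then
\[D_{a',b}(y)=D_{a,b}(y)+o(1)\]
as $L\to\infty$, uniformly in $a$ and $y$.
\end{lemma}

\begin{proof}
We compare the two integrals given by \eqref{eq-inversion}. Suppose first that $\abs\alpha\leq e^{-a-L}$. We have $M_{a',b}=M_{a',a}M_{a,b}$, and both $\widehat\phi(e^{a'}\alpha)M_{a',a}(\alpha)$ and $\widehat\phi(e^a\alpha)$ equal $1+O(e^{-L})$. By Proposition~\ref{prop-mean}, this range contributes $O_\eta(e^{-L+2\eta L})$ to the difference.

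For $\abs\alpha>e^{-a-L}$ we bound the two integrals separately. Let $a^*$ be $a$ or $a'$. We claim that, for some $c=c(\delta)>0$ and all large $L$,
\begin{equation}\label{eq-claim}
\abs{\widehat\phi(e^{a^*}\alpha)M_{a^*,b}(\alpha)}\ll e^{-cL}(1+e^{a^*}\abs\alpha)^{-r}\abs{M_{a^*,b}(\alpha)}^\sigma.
\end{equation}
Let $t$ be the integer with $e^{-t-1}<\abs\alpha\leq e^{-t}$, so that $t+L\leq b$. If $t<a^*-\delta L/(4r)$, then \eqref{eq-claim} follows from the decay of $\widehat\phi$.

Otherwise $t\in[a-4L,b]$, so $\alpha$ has more than $\delta L$ active positions in $[t,t+L)$. At most $\delta L/(4\log2)+r\leq\delta L/2$ of these lie below $a^*$. Hence $\abs{M_{a^*,b}(\alpha)}^{1-\sigma}\leq\rho^{(1-\sigma)\delta L/2}$, and \eqref{eq-claim} follows again.

By \eqref{eq-mean} and \eqref{eq-claim}, the second range contributes $O_\eta(e^{-cL+4\eta L})$. It remains to take $\eta$ small.
\end{proof}

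\begin{proof}[Proof of Proposition~\ref{prop-main}]
Take $L$ and $\delta$ from Proposition~\ref{prop-singular}, and put $\ell=2L$. Let $\mathcal B$ consist of $0$, $1$, and those $2\leq i\leq T/\ell-1$ for which $[(i-2)\ell,(i+1)\ell]$ contains an $(L,\delta)$-singular integer. Then $\abs{\mathcal B}\ll T^\epsilon$. Set
\[\theta=c_0(11G)^{-d},\qquad\mathcal G_i=\{y:D_{i\ell,(i+1)\ell}(y)\geq\theta\}.\]
Fix $i$, and write $a'=(i-1)\ell$, $a=i\ell$, and $b=(i+1)\ell$.

For (1), fix a multiple $Y_r$ of $q_r(a)$ in $[5Ge^b,6Ge^b]$. For $j<r$ let $Y_j$ range over the multiples of $q_j(a)$ in $[0,10Ge^b]$. This gives at most $(11Ge^\ell)^d$ vectors $Y$. Every value $X$ of $X^{a,b}$ has $\abs{y+\overline X}\leq4Ge^b$, so one of these vectors satisfies $\abs{y+\overline X+\overline Y}\leq Ge^a$. Therefore
\[\sum_YD_{a,b}(y+\overline Y)\geq c_0e^{d\ell},\]
and some term is at least $\theta$.

For (2), Fourier inversion modulo $g_j$ shows that $w_j(c)\leq B(w_j)/g_j$ for every $c$. Consequently
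\begin{equation}\label{eq-atom}
e^{d\ell}\,\bbp(X^{a,b}=X)\ll e^{(\gamma-1)\ell}\qquad\text{for every }X.
\end{equation}
Since $D_{a,b}(y)\geq\theta$, there are $\gg e^{(1-\gamma)\ell}$ admissible $X$ with $\abs{y+\overline X}\leq3Ge^a$. This settles the case $i\in\mathcal B$.

Now let $i\notin\mathcal B$. The function $D_{a',a}$ is supported where $\phi(e^{-a}y')\geq c_0\geq2\theta$, so
\[D_{a',a}(y')\leq\tfrac12\phi(e^{-a}y')\qquad\text{for all }y'\notin\mathcal G_{i-1}.\]
Thus the values $X$ with $y+\overline X\notin\mathcal G_{i-1}$ contribute at most $\frac12D_{a,b}(y)$ to the right side of \eqref{eq-recursion}. By Lemma~\ref{lem-compare}, the other values contribute at least $\frac12D_{a,b}(y)-o(1)\geq\theta/4$. By \eqref{eq-sup} and \eqref{eq-atom}, each of them contributes $O(e^{(\gamma-1+\epsilon/2)\ell})$. There are therefore at least $e^{(1-\gamma-\epsilon)\ell}$ admissible $X$ with $y+\overline X\in\mathcal G_{i-1}$. Each has $\abs{y+\overline X}\leq2Ge^a$, again by the support of $D_{a',a}$.
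\end{proof}

\section{Separation of powers}\label{sec-sep}

The next lemma says that a fixed linear form in powers of the bases is very rarely tiny. It needs no linear independence of the numbers $1/\log g_j$.

\begin{lemma}\label{lem-count}
For every $\epsilon>0$ there is $K\geq2$ with the following property. If $T\geq K$ and $u\in\bbr^r$ has $\abs u=1$, then at most $T^\epsilon$ integers $t\in[0,T]$ satisfy
\[\Big\lvert\sum_{j=1}^r\frac{u_je^t}{q_j(t)}\Big\rvert\leq T^{-K}.\]
\end{lemma}

We first deduce Proposition~\ref{prop-singular}, by a count of digit patterns in the style of the Erd\H{o}s--Kahane argument for Bernoulli convolutions.

\begin{proof}[Proof of Proposition~\ref{prop-singular}]
Let $t$ be $(L,\delta)$-singular, with $\alpha$ as in the definition. Let $A_{j,k}$ be a nearest integer to $g_j^k\alpha_j$. Then $A_{j,k_j(t)}=O(1)$ and $\abs{A_{j,k+1}-g_jA_{j,k}}\leq G$. Moreover $A_{j,k+1}=g_jA_{j,k}$ unless $(j,k)$ is active. Put
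\[u_j=\frac{q_j(t)}{q_j(t+L)}A_{j,k_j(t+L)}.\]
By telescoping, $u_j=A_{j,k_j(t)}+\sum_{i=1}^{2L}\xi_{j,i}g_j^{-i}$, where the $\xi_{j,i}$ are integers of modulus at most $G$ and at most $\delta L$ of them are non-zero. For $\delta\leq1/2$, the vector $u$ therefore lies in a set of size $\ll\exp(O(\delta\log(1/\delta)L))$ that does not depend on $t$.

We also have $\abs{\alpha_j-u_j/q_j(t)}\leq e^{-t-L}$. Since $\abs\alpha>e^{-t-1}$ and $\sum_j\alpha_j=0$, this gives, for large $L$,
\[\abs u\geq\tfrac14\qquad\text{and}\qquad\Big\lvert\sum_j\frac{u_je^t}{q_j(t)}\Big\rvert\leq re^{-L}.\]
Let $K-1$ be the constant supplied by Lemma~\ref{lem-count} for $\epsilon/2$. Then each $u$ arises from at most $T^{\epsilon/2}$ integers $t\in[0,T]$. Finally, choose $\delta$ so small that there are at most $T^{\epsilon/2}$ possible $u$ for large $T$.
\end{proof}

The proof of Lemma~\ref{lem-count} uses Baker's theorem \cite{BW} in the following form: there is $C$ such that, for $i\neq j$ and integers $(a,b)\neq(0,0)$,
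\begin{equation}\label{eq-baker}
\abs{a\log g_i-b\log g_j}\geq(2+\abs a+\abs b)^{-C}.
\end{equation}

We also need standard facts about Tate algebras (see \cite{BGR,Bo}). Let $\bbk$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Let $\bbk\langle z\rangle$ be the ring of power series in $z_1,\ldots,z_r$ whose coefficients tend to $0$. Its norm is the largest absolute value of a coefficient.
\begin{itemize}
\item[(T1)] The ring $\bbk\langle z\rangle$ is Noetherian and Jacobson, and its ideals are closed. Its maximal ideals correspond to the points $P$ of the closed unit polydisc, and its completion at $P$ is $\bbk[[z-P]]$. If $\mathfrak p$ is prime, then all maximal ideals of $\bbk\langle z\rangle/\mathfrak p$ have the same height.
\item[(T2)] (Noether normalisation.) If a non-zero quotient $A$ of $\bbk\langle z\rangle$ has dimension $m'$, then there are $\tau_1,\ldots,\tau_{m'}\in\bbk\langle z\rangle$ of norm at most $1$ such that $A$ is a finite module over the Tate algebra in $\tau_1,\ldots,\tau_{m'}$.
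\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem-count}]
Suppose that the lemma fails for some $\epsilon$. For each integer $\nu\geq2$, take a counterexample with $K=\nu$ and $T=T_\nu\geq\nu$.

\emph{Step 1: localisation.} Define the linear forms
\[y_j(k)=k_r\log g_r-k_j\log g_j\qquad(1\leq j\leq r).\]
Each solution $t$ gives a vector $k=(k_j(t))_j\in[0,2T_\nu]^r$ with $\abs{y_j(k)}\leq\log G$ and $\abs{\sum_ju_je^{y_j(k)}}\leq GT_\nu^{-\nu}$. Each vector arises from $O(1)$ values of $t$.

Put $\varpi_\nu=T_\nu^{-\epsilon/(2r)}$. Divide the range of $(y_1,\ldots,y_d)$ into $O(T_\nu^{\epsilon/2})$ cubes of side $\varpi_\nu$. Keep the vectors belonging to the most popular cube, and subtract one of them from all. We obtain a set $\mathcal X_\nu\subset\bbz^r$ of size $\gg T_\nu^{\epsilon/2}$ and a vector $v_\nu\in\bbr^r$ with $\abs{v_\nu}\asymp1$, such that every $k\in\mathcal X_\nu$ satisfies
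\begin{equation}\label{eq-local}
\abs k\leq2T_\nu,\qquad\max_j\abs{y_j(k)}\leq\varpi_\nu,\qquad\Big\lvert\sum_jv_{\nu,j}e^{y_j(k)}\Big\rvert\leq GT_\nu^{-\nu}.
\end{equation}

\emph{Step 2: making the relation exact.} We use Robinson's field of asymptotic numbers \cite{LR}. Fix a non-principal ultrafilter on the indices $\nu$. Limits, and the phrase `for most $\nu$', refer to this ultrafilter. For a complex sequence $x=(x_\nu)$ put
\[\abs x_*=\lim\abs{x_\nu}^{1/\log T_\nu}.\]
The sequences with $\abs x_*<\infty$, modulo those with $\abs x_*=0$, form a field on which $\abs\cdot_*$ is a non-archimedean absolute value. Let $\bbk$ be a complete algebraically closed extension of it. Write $T,\varpi,v_j\in\bbk$ for the classes of the sequences above. Then $\abs T_*=e$, $0<\abs\varpi_*<1$, and some $v_j$ is non-zero. Non-zero constants have absolute value $1$. A sequence of integers which is non-zero for most $\nu$ has absolute value at least $1$.

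On $\bbk^r$, with coordinates $k_1,\ldots,k_r$, introduce the new linear coordinates
\[z_j=y_j(k)/\varpi\quad(j<r),\qquad z_r=k_r/T.\]
Each $k_j$ is a linear form in $z$ of norm $e$. Since $\abs\varpi_*<1$, the exponential series defines an element
\[f=\sum_{j=1}^rv_j\exp(y_j)\in\bbk\langle z\rangle.\]

Let $\mathcal Y=(\mathcal Y_\nu)$ be a sequence of non-empty sets $\mathcal Y_\nu\subseteq\mathcal X_\nu$. A \emph{point} of $\mathcal Y$ is the class in $\bbk^r$ of a sequence whose $\nu$th term lies in $\mathcal Y_\nu$. By \eqref{eq-local}, the $z$-coordinates of a point lie in the unit polydisc. By Taylor's theorem, the value of $\exp(y_j)$ at a point is the class of the sequence of ordinary exponentials. Hence $f$ vanishes at every point.

Call $\mathcal Y$ \emph{large} if $\lim\log\abs{\mathcal Y_\nu}/\log T_\nu>0$. The sequence $(\mathcal X_\nu)$ is large. By Noetherianity we can choose a large $\mathcal Y$ for which the Zariski closure $V\subseteq\bbk^r$ of its points is minimal. As $\mathcal Y$ has infinitely many points, $m=\dim V$ is at least $1$. Let $I(V)$ be the ideal of $V$, and put
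\[A=\bbk\langle z\rangle/(I(V),f).\]
Elements of $A$ can be evaluated at the points of $\mathcal Y$, so $A\neq0$.

\emph{Step 3: $\dim A<m$.} Suppose not, and take a prime $\mathfrak p\supseteq(I(V),f)$ of dimension at least $m$. Let $V'$ be the union of the singular locus of $V$ and its components of dimension less than $m$. The completed local rings of $\bbk\langle z\rangle/(I(V'))$ are those of $V'$, so this ring has dimension less than $m$. Thus $\mathfrak p\not\supseteq I(V')$, and by (T1) the ideal $\mathfrak p$ has a zero $P\notin V'$.

The completed local ring $\widehat{\mathcal O}$ of $V$ at $P$ is regular of dimension $m$, and in particular a domain. By (T1), $\widehat{\mathcal O}/(f)$ has a quotient of dimension at least $m$. Therefore $f=0$ in $\widehat{\mathcal O}$.

Let $V_0$ be the component of $V$ through $P$, and let $F$ be its function field. We show that some $y_i-y_j$ with $i\neq j$ is constant on $V_0$. This is an elementary case of Ax's theorem \cite{Ax}. The units $E_j=\exp(y_j)$ of $\widehat{\mathcal O}$ are linearly dependent over $F$. Take a non-trivial relation $\sum_j\varphi_jE_j=0$, with $\varphi_j\in F$, having as few terms as possible. It has at least two terms, and we normalise it so that $\varphi_i=1$ for some $i$. Divide by $E_i$ and differentiate with respect to local parameters at $P$ chosen from $F$. The resulting relations are shorter, so they are trivial. For any $j\neq i$ with $\varphi_j\neq0$ we deduce that
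\[\mathrm d\varphi_j/\varphi_j=\mathrm d(y_i-y_j).\]
If $y_i-y_j$ were non-constant, it would have a pole along a prime divisor of a normal projective model of $V_0$. There the right side would have a pole of order at least two, while the left side has at most a simple pole. So $y_i-y_j=k_j\log g_j-k_i\log g_i$ is constant on $V_0$.

The points of $\mathcal Y$ are dense in $V$ and $m\geq1$, so $V_0$ contains two distinct points $k,k'$ of $\mathcal Y$. By \eqref{eq-baker}, the constancy of $y_i-y_j$ forces their $i$th coordinates to agree for most $\nu$. Since $\varpi_\nu\to0$, the middle inequality of \eqref{eq-local} then forces all their coordinates to agree for most $\nu$. Thus $k=k'$, a contradiction.

\emph{Step 4: an interpolation determinant.} By Step 3 and (T2), $A$ is generated by finitely many elements $\zeta_1,\ldots,\zeta_p$ as a module over the Tate algebra in $\tau=(\tau_1,\ldots,\tau_{m'})$, where $m'\leq m-1$. By the open mapping theorem there is $C$ such that the image in $A$ of any $h\in\bbk\langle z\rangle$ can be written as
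\begin{equation}\label{eq-module}
\sum_{i=1}^p\zeta_ih_i(\tau),
\end{equation}
where the norm of each $h_i$ is at most $C$ times that of $h$.

Let $\lambda=\lim\log\abs{\mathcal Y_\nu}/\log T_\nu$. For each $\nu$, the real vectors $(y_1(k)/\varpi_\nu,\ldots,y_d(k)/\varpi_\nu,k_r/T_\nu)$ with $k\in\mathcal Y_\nu$ lie in $[-2,2]^r$. Divide this box into $O(T_\nu^{\lambda/2})$ cubes of side $T_\nu^{-\lambda/(2r)}$ and keep the most popular one. We obtain a large sequence $\mathcal Y'$ of subsets of $\mathcal Y$. The $z$-coordinates of any two of its points differ by at most $\omega=e^{-\lambda/(2r)}<1$. The same holds for the values of each $\tau_i$, as $\tau_i$ has norm at most $1$. By the minimality of $V$, the points of $\mathcal Y'$ are still dense in $V$.

Some $m$ of the coordinates $k_j$ are algebraically independent on $V$. Let $D$ be a large integer, and consider the $H=\binom{D+m}{m}$ monomials of degree at most $D$ in these coordinates. They are linearly independent on the points of $\mathcal Y'$. We can therefore choose points $P_1,\ldots,P_H$ of $\mathcal Y'$ at which their values have a non-zero determinant $\Lambda$. It is the class of a sequence of integers, so $\abs\Lambda_*\geq1$.

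Each monomial has norm at most $e^D$. Write it in the form \eqref{eq-module} and expand the $h_i$ about $\tau(P_1)$. Every row of the determinant then becomes a convergent linear combination, with coefficients of absolute value at most $Ce^D$, of the vectors
\[\big(\zeta_i(P_s)(\tau(P_s)-\tau(P_1))^\mu\big)_{1\leq s\leq H}\qquad(1\leq i\leq p,\ \mu\in\bbz_{\geq0}^{m'}).\]
The entries of such a vector have absolute value at most $C'\omega^{\deg\mu}$, where $\deg\mu=\mu_1+\cdots+\mu_{m'}$ and $C'$ does not depend on $D$.

When $\Lambda$ is expanded by multilinearity, only terms with $H$ distinct pairs $(i,\mu)$ survive. Choose $J$ with $\omega^J\leq e^{-4}$. For large $D$, the number of pairs with $\deg\mu\leq JD$ is at most $p(JD+1)^{m-1}\leq H/2$. By the ultrametric inequality,
\[\abs\Lambda_*\leq(CC'e^D)^H\omega^{JDH/2}\leq(CC'e^{-D})^H.\]
This is less than $1$ for large $D$, which is the desired contradiction.
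\end{proof}

\section{The mean size of the Fourier transform}\label{sec-mean}

To prove Proposition~\ref{prop-mean} we regard the factors of $\abs{M_{a,b}}^\sigma$ as weights on the digits of the frequencies $\alpha_j$. After normalisation, the integral is bounded by the probability that a sum of $r$ random digit expansions falls in a short interval. We estimate this with the following case of \cite[Theorem 1.11]{Sh}. For a finitely supported measure $\Delta$, write $\norm\Delta_q^q$ for the sum of the $q$th powers of the masses of its atoms.

\begin{theorem}[Shmerkin]\label{th-shmerkin}
Let $\mathbf S$ be a continuous uniquely ergodic map of a compact metric space $\Omega$, with invariant measure $\mathbf P$. For $x\in\Omega$ let $\Delta(x)$ be a probability measure on a fixed bounded interval, with a bounded number of atoms and no continuous part. Let $\mu_x$ be the law of $\sum_{i\geq0}e^{-i}Z_i$, where the $Z_i$ are independent with laws $\Delta(\mathbf S^ix)$. Assume the following.
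\begin{enumerate}
\item Every $\mu_x$ is non-atomic, and $\Delta(x)$ and $\mu_x$ depend continuously on $x$ outside a null set.
\item For almost every $x$ there is $R$ such that, for infinitely many $n$, distinct values of $(Z_0,\ldots,Z_{n-1})$ give sums $\sum_{i<n}e^{-i}Z_i$ at least $e^{-Rn}$ apart.
\end{enumerate}
Then for each $q>1$, uniformly in $x\in\Omega$ as $n\to\infty$,
\[\sum_{c\in\bbz}\mu_x\big([c2^{-n},(c+1)2^{-n})\big)^q=2^{-n(q-1)(s_q+o(1))},\]
where
\[s_q=\min\Big(1,\ -\frac1{q-1}\int\log\norm{\Delta(x)}_q^q\td\mathbf P(x)\Big).\]
\end{theorem}

The next lemma is closely related to the results on products of self-similar measures in \cite{CS}. We prove the form that we need.

\begin{lemma}\label{lem-slab}
Let $h_1,\ldots,h_r$ be independent bases. Let $W_j:\{0,\ldots,h_j-1\}\to(0,1]$ have sum $S_j\geq1$, and suppose that $s=\sum_j\log_{h_j}S_j<1$. For every $\eta>0$, all integers $0\leq a\leq b$, and every interval $J$ of length $e^{-b}$,
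\[\sum_{c}\prod_{j,i}W_j(c_{j,i})\ll_\eta e^{\eta(b-a)}.\]
Here $(j,i)$ runs over the pairs with $e^a<h_j^i\leq e^b$, and $c$ runs over the choices of digits $0\leq c_{j,i}<h_j$ for which $\sum_{j,i}c_{j,i}h_j^{-i}\in J$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closed subgroup of $(\bbr/\bbz)^r$ generated by $(1/\log h_j)_j$. Translation $\mathbf S$ by this element is uniquely ergodic, with Haar measure $\mathbf P$. Each $\log h_j$ is irrational, so each coordinate of $x\in\Omega$ is uniformly distributed. Put
\[\mathcal P_j(x)=\{p\in\bbr:p/\log h_j+x_j\in\bbz\},\]
so that $\mathcal P_j(\mathbf Sx)=\mathcal P_j(x)-1$. Take independent digits $c_{j,p}$ with laws $W_j/S_j$, and let $\Delta(x)$ be the law of
\[\sum_j\ \sum_{p\in\mathcal P_j(x)\cap(0,1]}c_{j,p}e^{-p}.\]
Then $\mu_x$ is the law of the same sum taken over all positive $p\in\mathcal P_j(x)$.

We verify (2) in the stronger form that, for almost every $x$ and all large $n$, distinct choices of the digits with $0<p\leq n$ give sums at least $e^{-Rn}$ apart. Let $p_j(x)$ be the least positive element of $\mathcal P_j(x)$. The difference of two such sums has the form
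\[F_u(x)=\sum_ju_je^{-p_j(x)},\]
where $u\neq0$ and each $u_j$ is an integer multiple of $h_j^{-\lfloor n/\log h_j\rfloor}$ with $\abs{u_j}\leq h_j$. There are $O(e^{rn})$ such vectors $u$, and each has $\abs u\geq e^{-n}$.

The Lie algebra of $\Omega$ is spanned by integer vectors, and no coordinate vanishes identically on it. For $i\neq j$, an integer vector $v$ with $v_i\neq0$ has $v_i\log h_i\neq v_j\log h_j$. We can therefore fix $v$ in the Lie algebra for which the numbers $\omega_j=v_j\log h_j$ are all distinct.

For any $x$, the interval $[0,1]$ splits into $O(1)$ subintervals on each of which
\[F_u(x+tv)=\sum_jC_ju_je^{\omega_jt}\]
with constants $C_j\asymp1$. By the Tur\'an--Nazarov inequality \cite{Na}, the set of $t\in[0,1]$ with $\abs{\sum_jb_je^{\omega_jt}}\leq\xi\max_j\abs{b_j}$ has measure $O(\xi^{1/(r-1)})$, for any non-zero vector $(b_j)$ and any $\xi>0$. Averaging over $x$ and using the invariance of $\mathbf P$, we get
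\[\mathbf P\big(\abs{F_u(x)}\leq e^{-Rn}\big)\ll e^{-(R-1)n/(r-1)}.\]
For $R=r^2+1$ this is summable over $u$ and $n$, so the Borel--Cantelli lemma gives our claim.

In particular, for almost every $x$ the atoms of $\Delta(x)$ correspond bijectively to the choices of digits. Also, for almost every $x$ no $\mathcal P_j(x)$ contains $0$ or $1$. At points with both properties, $\Delta$ and $\mu$ are continuous. Every $\mu_x$ is a convolution of non-atomic measures, so (1) holds.

The m\kern0pt ean size of $\mathcal P_j(x)\cap(0,1]$ is $1/\log h_j$, and $\sum_c(W_j(c)/S_j)^q\leq S_j^{1-q}$. Hence $s_q\geq s$ for all $q>1$. Applying Theorem~\ref{th-shmerkin} with $q$ large, we find that
\[\mu_x(J')\ll_\eta\abs{J'}^{s-\eta}\]
uniformly in $x\in\Omega$ and in intervals $J'$ of bounded length.

Take $x=\mathbf S^a0$. Then $\mu_x$ is the law of $e^a\sum c_{j,i}h_j^{-i}$, summed over all pairs with $h_j^i>e^a$. The pairs with $h_j^i>e^b$ contribute $O(e^{a-b})$. The total weight of all digit choices in the statement of the lemma is $O(e^{s(b-a)})$. The sum to be estimated is therefore $\ll e^{s(b-a)}\mu_x(J')$ for an interval $J'$ of length $\asymp e^{a-b}$, and the lemma follows.
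\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mean}]
For $\sigma\in(0,1)$ put $f_j=\max(\abs{\widehat{w_j}},1-\sigma)^\sigma$, and let
\[B_j=\max_x\sum_{c=0}^{g_j-1}f_j(x+c/g_j).\]
As $\sigma\to1$, the function $f_j$ tends uniformly to $\abs{\widehat{w_j}}$. We may therefore fix $\sigma$ with $\sum_j\log_{g_j}B_j<1$. For an integer $n\geq1$ define
\[h_j=g_j^n,\qquad F_j(x)=\prod_{0\leq k<n}f_j(g_j^kx),\qquad W_j(c)=\max_{c\leq h_jx\leq c+1}F_j(x).\]
Then $0<W_j(c)\leq1$ and $W_j(0)=1$.

Summing over the base $g_j$ digits of $c$ one at a time, beginning with the most significant, shows that $\sum_{0\leq c<h_j}F_j(c/h_j)\leq B_j^n$. Since $\log f_j$ is Lipschitz, we have $W_j(c)\ll F_j(c/h_j)$ uniformly in $n$. Thus $S_j=\sum_{0\leq c<h_j}W_j(c)\ll B_j^n$, and we can fix $n$ so that $\sum_j\log_{h_j}S_j<1$.

Write each $\alpha_j$, including $\alpha_r$, in base $h_j$ as
\[\alpha_j=\alpha_j^*+\sum_{e^a<h_j^i\leq e^b}c_{j,i}h_j^{-i}+O(e^{-b}),\]
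where $\alpha_j^*$ comprises the integer part and the digits with $h_j^i\leq e^a$. Grouping the factors of $M_{a,b}$ into strings of length $n$ gives
\[\abs{M_{a,b}(\alpha)}^\sigma\ll\prod_{j,i}W_j(c_{j,i}).\]
Here the $O(1)$ factors that are unmatched at the two ends of the range cost only a constant, since $f_j$ is bounded away from zero.

On the cube $\abs{\alpha-\beta}\leq e^{-a}$, the vector $(\alpha_j^*)$ takes $O(1)$ values. Once this vector and the digits $c_{j,i}$ are fixed, $\alpha$ lies in a set of measure $O(e^{-db})$. As $\sum_j\alpha_j=0$, this set is empty unless
\[\sum_{j,i}c_{j,i}h_j^{-i}=-\sum_j\alpha_j^*+O(e^{-b}).\]
The proposition now follows from Lemma~\ref{lem-slab}.
\end{proof}

\section{Further improvements}\label{sec-further}

Two things separate Theorem~\ref{th-main} from Conjecture~\ref{conj}. The first is the factor $2$ in \eqref{eq-main}. We estimate the integral \eqref{eq-inversion} by absolute values, so the relevant quantity is $B(w)$ and not the reciprocal of the density of the permitted digits. Any weight with a smaller value of $B(w)$ can be used directly in Theorem~\ref{th-weights}, and we have not optimised this choice. Reaching \eqref{eq-conj} by our approach would seem to require cancellation in the integral.

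The second is the set of exceptional digits. Apart from $O(\log\log N)$ positions at the two ends of the expansion, these all come from singular scales. Near such a scale Lemma~\ref{lem-compare} is unavailable, and we have simply restarted. To cross it without loss, one would presumably have to arrange the offset in advance, by means of digits that may be much more significant.

\end{document}
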